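\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{A doubly regular analogue of a theorem of Moon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moon proved that a finite group is the automorphism group of a tournament if and only if its order is odd. Combining Turyn's product of conference matrices with estimates for quadratic character sums, we prove that the same holds for doubly regular tournaments. We also show that every finite solvable group is the automorphism group of a conference graph.
\end{abstract}

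\maketitle

\section{Introduction}

In 1939, Frucht \cite{Fr} showed that every finite group is the automorphism group of a graph. The corresponding statement for tournaments is false, since an automorphism of order two would reverse an arc. In 1964, Moon \cite{Mo} proved that this is the only obstruction: every group of odd order occurs. Frucht's theorem was later extended to much more regular structures. Mendelsohn \cite{Me} treated strongly regular graphs, Kantor \cite{Ka} symmetric designs, and Merchant \cite{Mer} Hadamard designs.

Among tournaments, the role of strongly regular graphs is played by the \emph{doubly regular} ones, in which each of the $v$ vertices has $\frac{v-1}{2}$ out-neighbours and any two vertices have $\frac{v-3}{4}$ common out-neighbours. It is convenient to describe them by matrices. A \emph{core} of order $v$ and sign $\epsilon=\pm1$ is a $v\times v$ matrix $M$, with zeros on the diagonal and entries $\pm1$ elsewhere, such that
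\begin{equation}\label{core}
M^T=\epsilon M,\qquad MJ=0,\qquad MM^T=vI-J,
\end{equation}
where $J$ is the all-ones matrix. Cores of sign $-1$ are the signed adjacency matrices of doubly regular tournaments. Cores of sign $1$ are those of \emph{conference graphs}, the strongly regular graphs with parameters $(v,\frac{v-1}{2},\frac{v-5}{4},\frac{v-1}{4})$. Adding a border gives the conference matrix
\begin{equation}\label{border}
\widetilde M=\begin{pmatrix}0&\mathbf 1^T\\ \epsilon\mathbf 1&M\end{pmatrix}.
\end{equation}
For $\epsilon=-1$, the matrix $I+\widetilde M$ is a skew Hadamard matrix, and every skew Hadamard matrix can be normalized to this form \cite{RB}. See \cite{DKKOS} for a recent survey of the known constructions.

Automorphism groups have been determined for particular families, most notably the Paley tournaments (see \cite[Section 9.7]{Jo}). However, Moon's tournaments need not be doubly regular, and the results on designs do not supply the skew symmetry in (\ref{core}). To our knowledge, the following has remained open.

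\begin{question}\label{Q}
Which finite groups are automorphism groups of doubly regular tournaments?
\end{question}

\noindent We give a complete answer.

\begin{theorem}\label{main}
A finite group is the automorphism group of a doubly regular tournament if and only if its order is odd.
\end{theorem}

Groups of odd order are solvable \cite{FT}, so Theorem \ref{main} follows from a more precise result. Write $\Aut(M)$ for the group of permutation matrices $P$ with $PMP^T=M$, and $\Aut^{\pm}(\widetilde M)$ for the group of signed permutation matrices $P$ with $P\widetilde MP^T=\widetilde M$.

\begin{theorem}\label{precise}
Let $\Gamma$ be a finite solvable group and let $\epsilon=\pm1$, with $\epsilon=1$ if $|\Gamma|$ is even. There is an integer $N$, equal to $3|\Gamma|$ if $|\Gamma|$ is odd, with the following property. For every sufficiently large prime $p\equiv\epsilon\pmod 4$, there are at least $v^{v^{2/3}/4}$ pairwise non-isomorphic cores $M$ of order $v=p^{3N}$ and sign $\epsilon$ such that
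\[
\Aut(M)\cong\Gamma\qquad\text{and}\qquad\Aut^{\pm}(\widetilde M)\cong\{\pm1\}\times\Gamma .
\]
Suppose further that $\epsilon=-1$, that $\Gamma$ is a group of automorphisms of a finite tournament $T$, and that $p$ is large in terms of $T$. Then each of these doubly regular tournaments contains $T$ as an invariant subtournament, on which $\Gamma$ acts in the given way.
\end{theorem}

Section 2 collects what we need about the quadratic character and about products of cores. In Section 3 we prove Theorem \ref{precise}. Two related problems are not settled here. The first is whether every non-solvable group is the automorphism group of a conference graph. Our only use of solvability is in Lemma \ref{invariant}. The second is to determine which groups of even order occur as $\Aut^{\pm}(\widetilde M)/\{\pm1\}$ when $\epsilon=-1$. By a theorem of Babai and Cameron \cite{BC}, their Sylow $2$-subgroups must be cyclic or dihedral.

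\section{Preliminaries}

Let $q$ be a power of an odd prime $p$, and let $\eta$ be the quadratic character of $\F_q$, with $\eta(0)=0$. We use the same letter for every field. The matrix $\bigl(\eta(x-x')\bigr)_{x,x'\in\F_q}$ is a core of sign $\eta(-1)$, called the \emph{Paley core}. Weil's bound \cite[Theorem 5.41]{LN} states that if $f\in\F_q[t]$ is monic of degree $d$ and is not a square, then
\begin{equation}\label{weil}
\Bigl|\sum_{t\in\F_q}\eta(f(t))\Bigr|\le(d-1)\sqrt q .
\end{equation}

A permutation of $\F_q$ is \emph{semiaffine} if it has the form $x\mapsto ax^{p^j}+b$ with $a\ne0$. We will use the following theorem of Carlitz \cite{Ca}.

\begin{theorem}\label{carlitz}
Let $g$ be a permutation of $\F_q$ and let $c=\pm1$. If $\eta(g(x)-g(x'))=c\,\eta(x-x')$ for all $x,x'\in\F_q$, then $g$ is semiaffine.
\end{theorem}

\noindent Carlitz assumes that $g(0)=0$, $g(1)=1$ and $c=1$. The general case follows on replacing $g$ by $(g-g(0))/(g(1)-g(0))$.

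Turyn \cite{Tu} showed that a core of order $m$ gives a core of order $m^k$ for every $k$. The cases $k=2$ and $k=3$ are due to Belevitch \cite{Be} and Goldberg \cite{Go}. We need a form of this construction in which the cyclic symmetry is visible, so we include a proof.

Let $k\ge3$. A \emph{tiling} $\tau$ of $\Z/k\Z$ is a partition into singletons and pairs $\{i,i+1\}$. We call $i$ the \emph{head} and $i+1$ the \emph{tail} of such a pair. Put $s(\tau)=-1$ if $\tau$ has no singletons and $0$ is a head, and put $s(\tau)=1$ otherwise. For $i\in\Z/k\Z$, let $C_i$ be a core of order $m$ and sign $\epsilon$. Let $M_\tau$ be the tensor product whose $i$th factor is $C_i$, $I$ or $J$ according as $i$ is a singleton, a head or a tail of $\tau$. Define
\begin{equation}\label{product}
[C_0,\dots,C_{k-1}]:=\sum_\tau s(\tau)M_\tau .
\end{equation}

\begin{theorem}\label{turyn}
The matrix \eqref{product} is a core of order $m^k$ and sign $\epsilon^k$. If $u_i\ne w_i$ for all $i$, then its $(u,w)$ entry is $\prod_iC_i(u_i,w_i)$.
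\end{theorem}

\begin{proof}
Let $D$ be a proper subset of $\Z/k\Z$. We claim that exactly one tiling has all of its heads in $D$ and none of its singletons in $D$. Choose $i\notin D$. As $i$ cannot be a head, a tile starts at $i+1$. From there on each tile is forced, since a tile starting at $j$ is a pair if $j\in D$ and a singleton otherwise. This process closes up at $i$, because it never starts a pair there. This proves the claim. By reversing the cycle, the claim also holds with tails in place of heads. We note too that
\begin{equation}\label{cancel}
\sum_{\tau\text{ without singletons}}s(\tau)=0,
\end{equation}
as the sum is empty for odd $k$ and has two opposite terms for even $k$.

Given $u$ and $w$, put $D=\{i:u_i=w_i\}$. The entry $M_\tau(u,w)$ is $\pm1$ if all heads and no singletons of $\tau$ lie in $D$, and is $0$ otherwise. So (\ref{product}) has entries $\pm1$ off the diagonal, and it has zero diagonal by (\ref{cancel}). If $D$ is empty, then only the tiling by singletons contributes. The number of singletons of any tiling is congruent to $k$ modulo $2$, so $M_\tau^T=\epsilon^kM_\tau$.

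For $D\subseteq\Z/k\Z$, let $V_D$ be the tensor product whose $i$th factor is the line of constant vectors if $i\in D$, and its orthogonal complement otherwise. If all tails and no singletons of $\tau$ lie in $D$, then $M_\tau$ preserves $V_D$ and acts on it as $m^{k/2}$ times an orthogonal map. Otherwise $M_\tau$ annihilates $V_D$. By the claim and (\ref{cancel}), the matrix (\ref{product}) annihilates the constant vectors and acts on their orthogonal complement as $m^{k/2}$ times an orthogonal map. This gives (\ref{core}).
\end{proof}

Finally, let $\mathcal V=\F_{q_1}\times\dots\times\F_{q_n}$, where each $q_i$ is a power of $p$. A matrix $M$ indexed by $\mathcal V$, with entries in $\{0,\pm1\}$, is \emph{of product type} if
\begin{equation}\label{type}
M(u,w)=\prod_{i=1}^n\eta(u_i-w_i)\qquad\text{whenever $u_i\ne w_i$ for all $i$.}
\end{equation}
An \emph{isomorphism} from $M$ to $M'$ is a permutation $g$ of $\mathcal V$ such that $M'(gu,gw)=M(u,w)$ for all $u$ and $w$.

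\section{Proof of Theorem \ref{precise}}

We first construct a core on which $\Gamma$ acts. We then place it in a triple product, whose remaining data are chosen so as to destroy all other symmetry. When $\Gamma$ acts on a set $\Omega$, we let it act on $\F_p^\Omega$ by $(\gamma z)_\omega=z_{\gamma^{-1}\omega}$.

\begin{lemma}\label{invariant}
Let $\Gamma$ be a finite solvable group. There is a finite nonempty set $\Omega$ with a free action of $\Gamma$ such that, for every odd prime $p$, the space $\F_p^\Omega$ carries a $\Gamma$-invariant core of product type and of sign $\eta(-1)^{|\Omega|}$. If $|\Gamma|$ is odd, then $|\Omega|=|\Gamma|$.
\end{lemma}

\begin{proof}
We use induction on $|\Gamma|$. For the trivial group, take a single point and the Paley core. Otherwise $\Gamma$ has a normal subgroup $\Delta$ of prime index $\ell$. Let $\Omega_0$ and $C_0$ be the set and core provided for $\Delta$, and choose $t\in\Gamma\setminus\Delta$. The group $\Gamma$ acts freely on the induced set
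\[
\Omega^*=\Gamma\times_\Delta\Omega_0=\Omega_0\sqcup t\Omega_0\sqcup\dots\sqcup t^{\ell-1}\Omega_0 .
\]
Each $\gamma\in\Gamma$ transports $C_0$ to a core on $\F_p^{\gamma\Omega_0}$. Since $C_0$ is $\Delta$-invariant, this core depends only on the coset $\gamma\Delta$. Call it $C_j$ when $\gamma\in t^j\Delta$. As $\Delta$ is normal, an element of $t^r\Delta$ carries $C_j$ to $C_{j+r}$ for every $j\in\Z/\ell\Z$.

If $\ell$ is odd, take $\Omega=\Omega^*$ and the core $[C_0,\dots,C_{\ell-1}]$. An element of $t^r\Delta$ carries $M_\tau$ to $M_{\tau+r}$, and all the signs $s(\tau)$ are $1$. So this core is $\Gamma$-invariant.

If $\ell=2$, let $\Omega$ consist of two copies of $\Omega^*$, and mark the cores of the second copy with a prime. Take the core $[C_0,C_0',C_1,C_1']$. Each element of $\Gamma$ rotates the four positions by $0$ or $2$, and these rotations preserve $s(\tau)$. So this core is $\Gamma$-invariant too.

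In both cases, Theorem \ref{turyn} gives (\ref{type}) and the stated sign.
\end{proof}

Now let $\Gamma$ and $\epsilon$ be as in Theorem \ref{precise}. Apply Lemma \ref{invariant} to $\Gamma\times\Z/3\Z$ and restrict the action to $\Gamma$. We obtain a free $\Gamma$-set $\Omega$ of size $N\ge3$, with $N=3|\Gamma|$ if $|\Gamma|$ is odd. Let $p\equiv\epsilon\pmod4$ be a large prime, and put
\[
m=p^N,\qquad Z=\F_p^\Omega .
\]
Let $C$ be the resulting $\Gamma$-invariant core on $Z$, and let $Q$ be the Paley core on $\F_m$. Both have order $m$ and sign $\epsilon$.

Let $\mathcal A$ be the group of semiaffine permutations of $\F_m$. It has order $Nm(m-1)\le m^3$, and it acts on matrices indexed by $\F_m$ by the rule $(gK)(gx,gx')=K(x,x')$.

\begin{lemma}\label{labels}
If $p$ is large, there is a set $\mathcal R$ of at least $m^{3m/4}+m$ cores of sign $\epsilon$ on $\F_m$ with the following property. If $K,K'\in\mathcal R$, $g\in\mathcal A$ and $gK=K'$, then $K=K'$ and $g=1$.
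\end{lemma}

\begin{proof}
For a permutation $\sigma$ of $\F_m$, put $Q^\sigma(x,x')=\eta(\sigma x-\sigma x')$. These are cores of sign $\epsilon$, and $\mathcal A$ permutes them. By Theorem \ref{carlitz} we have $\Aut(Q)\subseteq\mathcal A$. So each of these cores arises from at most $m^3$ permutations $\sigma$.

Suppose that $g\in\mathcal A$ is not the identity and fixes $Q^\sigma$. Then $\sigma g=h\sigma$ for some $h\in\Aut(Q)$. Given $g$ and $h$, such a $\sigma$ is determined by its value at one point of each cycle of $g$. Since $g$ is affine over $\F_p$, it has at most $m/p\le m/3$ fixed points, and hence at most $2m/3$ cycles. Therefore at most $m^6m^{2m/3}$ permutations $\sigma$ give a core with nontrivial stabilizer in $\mathcal A$. For large $m$ this is less than $m!/2$.

It follows that $\mathcal A$ has at least $m!/(2m^6)$ regular orbits on the cores $Q^\sigma$. Let $\mathcal R$ contain one core from each of them. The required bound follows from $m!\ge(m/e)^m$.
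\end{proof}

Fix cores $L_z\in\mathcal R$, for $z\in Z$, such that
\begin{equation}\label{orbits}
L_z=L_{z'}\quad\Longleftrightarrow\quad z'\in\Gamma z .
\end{equation}
This is possible because $|\mathcal R|\ge m$. Let $K\colon y\mapsto K_y$ be any injection of $\F_m$ into $\mathcal R$. On the set $\mathcal V=Z\times\F_m\times\F_m$, of size $v=m^3$, define
\begin{equation}\label{M}
M_K\bigl((z,x,y),(z',x',y')\bigr)=
\begin{cases}
C(z,z')\,Q(x,x')\,Q(y,y')&\text{if $z\ne z'$, $x\ne x'$, $y\ne y'$,}\\
C(z,z')&\text{if $z\ne z'$, $x=x'$,}\\
K_y(x,x')&\text{if $x\ne x'$, $y=y'$,}\\
L_z(y,y')&\text{if $y\ne y'$, $z=z'$,}\\
0&\text{if $z=z'$, $x=x'$, $y=y'$.}
\end{cases}
\end{equation}
Every pair falls under exactly one of these cases. If all the $K_y$ and $L_z$ were equal to $Q$, this would be the product $[C,Q,Q]$. Choosing components independently is a device familiar from the constructions of strongly regular graphs in \cite{FDF}. For other large families of doubly regular tournaments of cube order, see \cite{Mu}.

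\begin{lemma}\label{iscore}
The matrix $M_K$ is a core of sign $\epsilon$. It is of product type with respect to the $N+2$ coordinates of $\mathcal V$. The maps $(z,x,y)\mapsto(\gamma z,x,y)$, for $\gamma\in\Gamma$, form a subgroup of $\Aut(M_K)$ isomorphic to $\Gamma$.
\end{lemma}

\begin{proof}
Let $E_a$ be the matrix with a single $1$ in position $(a,a)$. Then $M_K$ is the sum of the four matrices
\begin{align*}
B_0&=C\otimes Q\otimes Q,& B_1&=C\otimes I\otimes J,\\
B_2&=\sum_yJ\otimes K_y\otimes E_y,& B_3&=\sum_zE_z\otimes J\otimes L_z,
\end{align*}
each of which satisfies $B_j^T=\epsilon B_j$. In each tensor factor, let $W$ be the whole space, $\Lambda$ the line of constant vectors, and $U=\Lambda^\perp$. The spaces
\begin{align*}
W_0&=U\otimes U\otimes U,& W_1&=U\otimes W\otimes\Lambda,\\
W_2&=\Lambda\otimes U\otimes W,& W_3&=W\otimes\Lambda\otimes U
\end{align*}
are orthogonal to each other and to the constant vectors. Their dimensions add up to $(m-1)^3+3m(m-1)=v-1$.

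The matrix $B_j$ annihilates $W_j^\perp$ and acts on $W_j$ as $m^{3/2}$ times an orthogonal map. For $B_2$, this holds because $W_2$ is the orthogonal sum over $y$ of copies of $\Lambda\otimes U$, and $B_2$ acts on the $y$th copy as $J\otimes K_y$. The other cases are similar. Thus $M_K$ satisfies (\ref{core}).

The first case of (\ref{M}) gives (\ref{type}). The last assertion follows from the invariance of $C$, from (\ref{orbits}), and from the fact that $\Gamma$ acts faithfully on $Z$.
\end{proof}

To show that there are no further automorphisms, we recover the coordinates of $\mathcal V$ from the matrix. The invariant that we use is the correlation of four rows, as in the profile of a Hadamard matrix \cite{CMW}.

\begin{lemma}\label{rigid}
Let $\mathcal V=\F_{q_1}\times\dots\times\F_{q_n}$, where $n\ge2$, each $q_i$ is a power of $p$, and $p\ge100n$. Let $M$ and $M'$ be cores of product type on $\mathcal V$.
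\begin{enumerate}
\item[(a)] Every isomorphism $g$ from $M$ to $M'$ has the form $(gu)_{\pi(i)}=g_i(u_i)$. Here $\pi$ is a permutation of the coordinates with $q_{\pi(i)}=q_i$, and each $g_i$ is semiaffine.
\item[(b)] We have $\Aut^{\pm}(\widetilde M)\cong\{\pm1\}\times\Aut(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v=|\mathcal V|$. For points $u^{(1)},\dots,u^{(4)}$ of $\mathcal V$, not necessarily distinct, let
\[
S_M(u^{(1)},\dots,u^{(4)})=\sum_{w\in\mathcal V}\ \prod_{j=1}^4M(u^{(j)},w).
\]
At most $4nv/p$ points $w$ agree with some $u^{(j)}$ in some coordinate. Applying (\ref{type}) to all the other points gives
\begin{equation}\label{approx}
\Biggl|S_M-\prod_{i=1}^n\ \sum_{t\in\F_{q_i}}\eta\Bigl(\prod_{j=1}^4\bigl(t-u_i^{(j)}\bigr)\Bigr)\Biggr|\le\frac{4nv}{p}\le0.04\,v .
\end{equation}

Call the quadruple \emph{paired} if, in every coordinate, its four entries can be split into two pairs of equal elements. For a paired quadruple, the $i$th character sum in (\ref{approx}) is at least $q_i-2$. Hence
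\[
S_M\ge(1-2n/p)v-0.04\,v\ge0.94\,v .
\]
For any other quadruple, one of the quartics in (\ref{approx}) is not a square. Then (\ref{weil}) gives
\[
|S_M|\le3v/\sqrt p+0.04\,v\le0.34\,v .
\]
So a quadruple is paired if and only if $|S_M|>v/2$. The same holds for $M'$. Hence $g$ and $g^{-1}$ map paired quadruples to paired quadruples.

Given $u$ and $u'$, we count the pairs $(w,w')$ for which $(u,u',w,w')$ is paired. If $u_i=u_i'$, we need $w_i=w_i'$. Otherwise we need $\{w_i,w_i'\}=\{u_i,u_i'\}$. The number of such pairs is therefore
\begin{equation}\label{count}
2^{d(u,u')}\prod_{i:\,u_i=u_i'}q_i,
\end{equation}
where $d$ is the Hamming distance. Since $p$ is odd, the $2$-adic valuation of (\ref{count}) is $d(u,u')$. Thus $g$ preserves $d$.

It follows in the standard way that $g$ is a product map, that is, $(gu)_{\pi(i)}=g_i(u_i)$ for some permutations $\pi$ and $g_i$ with $q_{\pi(i)}=q_i$. Indeed, after a translation we may suppose that $g$ fixes $0$. It then permutes the coordinate axes, since two distinct points of weight one are at distance one exactly when they lie on the same axis. After composing with a product map, we may suppose that $g$ fixes every axis pointwise. For $a\ne0$, we have $u_i=a$ if and only if $u$ is closer to the point $a$ of the $i$th axis than to $0$. So $g$ is then the identity.

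For distinct $a,b\in\F_{q_i}$, put $r_i(a,b)=\eta(g_i(a)-g_i(b))\,\eta(a-b)$. By (\ref{type}), we have $\prod_ir_i(u_i,w_i)=1$ whenever $u_i\ne w_i$ for all $i$. Varying one coordinate at a time shows that each $r_i$ is constant. Theorem \ref{carlitz} now gives (a).

For (b), index the border of $\widetilde M$ by $\infty$. Call a quadruple of row indices \emph{heavy} if the sum of the entries of the entrywise product of these rows exceeds $v/2$ in absolute value. This property is preserved by $\Aut^{\pm}(\widetilde M)$. For a quadruple in $\mathcal V$, the sum is $S_M+1$. By (\ref{count}), any two distinct points of $\mathcal V$ can therefore be completed to a heavy quadruple in at least $2^n\ge4$ ways.

Now let $u\in\mathcal V$, and consider the quadruples $(\infty,u,w,w')$. If $\infty$ occurs once, the argument for (\ref{approx}) applies with cubics in place of quartics. A cubic is not a square, so the sum is at most $(2/\sqrt p+3n/p)v<v/2$ in absolute value. If $\infty$ occurs three times, the sum is $0$. If it occurs twice, then by (\ref{core}) the sum is $v-1$ or $-1$, according as the other two indices are equal or not. So $(\infty,u)$ has exactly two heavy completions.

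Consequently every element of $\Aut^{\pm}(\widetilde M)$ fixes the index $\infty$. After multiplying by $\pm I$, we may suppose that its sign at $\infty$ is $1$. The first row of (\ref{border}) then forces all of its signs to be $1$. This proves (b).
\end{proof}

There are at least
\[
(|\mathcal R|-m)^m\ge m^{3m^2/4}=v^{v^{2/3}/4}
\]
choices for the injection $K$. In view of Lemma \ref{iscore} and Lemma \ref{rigid}(b), all that remains of Theorem \ref{precise} is the following statement.

\begin{prop}\label{final}
Let $p$ be sufficiently large.
\begin{enumerate}
\item[(a)] If $g$ is an isomorphism from $M_K$ to $M_{K'}$, then $K=K'$ and $g(z,x,y)=(\gamma z,x,y)$ for some $\gamma\in\Gamma$.
\item[(b)] If $\epsilon=-1$ and $\Gamma$ is a group of automorphisms of a fixed finite tournament $T$, then $T$ has a $\Gamma$-equivariant embedding in the tournament of $M_K$.
\end{enumerate}
\end{prop}

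\begin{proof}
We may assume that $p\ge100(N+2)$ and $p>|\Gamma|$. Since $m>p$, Lemma \ref{rigid}(a) shows that $g$ permutes the $N$ coordinates of $Z$ among themselves, and acts on $Z$ by an $\F_p$-affine map $g_0$. It also provides $g_1,g_2\in\mathcal A$ such that
\[
g(z,x,y)=(g_0z,\,g_1x,\,g_2y)\qquad\text{or}\qquad g(z,x,y)=(g_0z,\,g_1y,\,g_2x).
\]
Suppose that the second form holds. Fix $x$ and $y\ne y'$, and apply $g$ to the points $(z,x,y)$ and $(z',x,y')$ with $z\ne z'$. By (\ref{M}),
\[
C(z,z')=K'_{g_2x}(g_1y,g_1y').
\]
The right side does not depend on $z$ or $z'$, whereas $C$ takes both signs. So the first form holds.

The fourth case of (\ref{M}) now gives $L_{g_0z}=g_2L_z$ for all $z$. By Lemma \ref{labels} and (\ref{orbits}), we have $g_2=1$ and $g_0z\in\Gamma z$ for all $z$. The third case of (\ref{M}) then gives $K'_y=g_1K_y$ for all $y$. By Lemma \ref{labels} again, $g_1=1$ and $K=K'$.

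The sets $\{z\in Z:g_0z=\gamma z\}$, for $\gamma\in\Gamma$, cover $Z$. Each is empty or an affine subspace. A proper affine subspace has at most $m/p$ points, and $|\Gamma|<p$. So one of these sets is all of $Z$, which proves (a).

For (b), write $T(t,t')=\pm1$ for the signed adjacency matrix of $T$. We first embed $T$ in the Paley tournament on $\F_p$, by the argument of Graham and Spencer \cite{GS}. Let $a_1,\dots,a_k\in\F_p$ be distinct, and let $s_1,\dots,s_k$ be signs. By (\ref{weil}), the number of $x\in\F_p$ with $\eta(x-a_i)=s_i$ for all $i$ is at least
\[
2^{-k}\sum_{x\in\F_p}\prod_{i=1}^k\bigl(1+s_i\eta(x-a_i)\bigr)-k\ \ge\ 2^{-k}p-k\sqrt p-k .
\]
For large $p$, this is positive for every $k<|T|$. Placing the vertices one at a time, we obtain an injection $\varphi\colon T\to\F_p$ with $\eta(\varphi(t)-\varphi(t'))=T(t,t')$ for $t\ne t'$.

Choose representatives $\omega_1,\omega_2,\omega_3$ for the three orbits of $\Gamma$ on $\Omega$. As the action is free, we may define $z(t)\in Z$ by
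\[
z(t)_{\gamma\omega_j}=\varphi(\gamma^{-1}t)\qquad(\gamma\in\Gamma,\ 1\le j\le3).
\]
Then $z(\delta t)=\delta z(t)$ for all $\delta\in\Gamma$. If $t\ne t'$, then $z(t)$ and $z(t')$ differ in every coordinate. Since $C$ is of product type and $N$ is odd,
\[
C\bigl(z(t),z(t')\bigr)=\prod_{\gamma\in\Gamma}T(\gamma^{-1}t,\gamma^{-1}t')^3=T(t,t')^N=T(t,t').
\]
By the second case of (\ref{M}), the map $t\mapsto(z(t),0,0)$ is the required embedding. This proves the proposition, and with it Theorems \ref{precise} and \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} L. Babai and P. J. Cameron, \emph{Automorphisms and enumeration of switching classes of tournaments}, Electron. J. Combin. \textbf{7} (2000), R38.

\bibitem{Be} V. Belevitch, \emph{Conference networks and Hadamard matrices}, Ann. Soc. Sci. Bruxelles S\'er. I \textbf{82} (1968), 13--32.

\bibitem{Ca} L. Carlitz, \emph{A theorem on permutations in a finite field}, Proc. Amer. Math. Soc. \textbf{11} (1960), 456--459.

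\bibitem{CMW} J. Cooper, J. Milas and W. D. Wallis, \emph{Hadamard equivalence}, in: Combinatorial Mathematics, Lecture Notes in Math. \textbf{686}, Springer, 1978, 126--135.

\bibitem{DKKOS} D. \v{Z}. Djokovi\'c, I. S. Kotsireas, K. Kumar, P. \'O Cath\'ain and J. Seberry, \emph{Skew and symmetric Hadamard matrices}, arXiv:2612.12658.

\bibitem{FT} W. Feit and J. G. Thompson, \emph{Solvability of groups of odd order}, Pacific J. Math. \textbf{13} (1963), 775--1029.

\bibitem{FDF} D. G. Fon-Der-Flaass, \emph{New prolific constructions of strongly regular graphs}, Adv. Geom. \textbf{2} (2002), 301--306.

\bibitem{Fr} R. Frucht, \emph{Herstellung von Graphen mit vorgegebener abstrakter Gruppe}, Compositio Math. \textbf{6} (1939), 239--250.

\bibitem{Go} K. Goldberg, \emph{Hadamard matrices of order cube plus one}, Proc. Amer. Math. Soc. \textbf{17} (1966), 744--746.

\bibitem{GS} R. L. Graham and J. H. Spencer, \emph{A constructive solution to a tournament problem}, Canad. Math. Bull. \textbf{14} (1971), 45--48.

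\bibitem{Jo} G. A. Jones, \emph{Paley and the Paley graphs}, arXiv:1702.00285.

\bibitem{Ka} W. M. Kantor, \emph{Automorphisms and isomorphisms of symmetric and affine designs}, J. Algebraic Combin. \textbf{3} (1994), 307--338.

\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{Me} E. Mendelsohn, \emph{Every (finite) group is the group of automorphisms of a (finite) strongly regular graph}, Ars Combin. \textbf{6} (1978), 75--86.

\bibitem{Mer} E. Merchant, \emph{Structural properties of Hadamard designs}, Ph.D. thesis, University of Oregon, 2005.

\bibitem{Mo} J. W. Moon, \emph{Tournaments with a given automorphism group}, Canad. J. Math. \textbf{16} (1964), 485--489.

\bibitem{Mu} M. Muzychuk, \emph{On skew Hadamard difference sets}, arXiv:1012.2089.

\bibitem{RB} K. B. Reid and E. Brown, \emph{Doubly regular tournaments are equivalent to skew Hadamard matrices}, J. Combin. Theory Ser. A \textbf{12} (1972), 332--338.

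\bibitem{Tu} R. J. Turyn, \emph{On $C$-matrices of arbitrary powers}, Canad. J. Math. \textbf{23} (1971), 531--535.

\end{thebibliography}

\end{document}
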